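# Escape threshold and a proof of transient chaos for a Rayleigh particle in a time modulated optical trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rayleigh particle held by two detuned counter-propagating Gaussian beams was recently found, in simulations, to move chaotically and then leave the focus with the travelling fringes. We prove this scenario, with and without Stokes friction, on an explicit parameter domain that includes the simulated escape trajectories. The equation of motion has a topological horseshoe with at least 19 symbols, and every finite itinerary is followed by an open set of trajectories that afterwards escape. The threshold modulation depth is obtained explicitly and is shown to be sharp for wide beams. Without friction particles can leave for good, whereas with any friction every trajectory is bounded. The results give a cut-off radius for particle sorting.

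---

*Introduction* – Counter-propagating beams of slightly different frequency produce moving fringes that carry matter along the beam axis. Such optical conveyor belts have been applied to atoms [1], colloids [2], and nanoparticles in gas-filled fibres [3]. Near a focus the fringes compete with the background trap [4]. Bulgakov, Pichugin and Maksimov [5] found numerically that very weak fringes make a trapped particle move chaotically and, above a threshold, eject it over hundreds of wavelengths. They diagnosed the chaos from Poincaré sections and correlation dimensions, and found the threshold for one beam geometry. A later study of optically driven chaotic tumbling [6] is also numerical. To our knowledge, neither a proof of the escape scenario nor a formula for its threshold has been given.

In this work, we provide both. The physical mechanism is capture into resonance and release from it [7]. Chaos in mechanical systems is often proved in an asymptotic regime [8] or with computer assistance [9]. We use Ważewski's exit principle [10] and shooting in the spirit of [11, 12], combined with the theory of topological horseshoes [13, 14]. The new ingredient is an exact balance law for the energy measured from the separatrix of the moving fringes. It reduces the proof to inequalities that can be checked by hand.

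We start from the on-axis model of [5]. There $q$ and $q_0$ are the coordinate and the Rayleigh length in wavelengths, and $\tau$, $\bar\omega$, $\kappa$ are the dimensionless time, detuning and friction. The modulation depth is $\delta=2\sqrt{AB}/(A+B)$, with $A$ and $B$ the beam powers. We put

$$u=q/q_0,\quad s=\tau/q_0,\quad K=4\pi q_0,\quad \Omega=\bar\omega q_0,\quad \gamma=\kappa q_0. \tag{1}$$

The beam amplitudes are proportional to $e^{\pm iKu/2}/(1\pm iu)$. With a suitable origin of time, the potential is

$$V=-f\,(1-\delta\cos\varphi),\qquad f=\frac1{1+u^2},\qquad \varphi=\Omega s-\theta(u), \tag{2}$$

where $\theta=Ku-2\arctan u$. In Eq. (6) of [5] the coefficient of the cosine is printed as $f$, while the optical field of that paper gives $(1-u^2)f^2$. We use the potential that follows from the field. The equation of motion is

$$\ddot u+\gamma\dot u=F\equiv-h(1-\delta\cos\varphi)-\delta fk\sin\varphi, \tag{3}$$

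with $h=2uf^2$ and $k=K-2f$. The fringes move at the speed $v=\Omega/k$, which decreases from $v_0$ at the focus to $v_\infty=\bar\omega/4\pi$ at infinity. Throughout we assume

$$K\ge100,\qquad 0<\bar\omega\le0.36,\qquad 0<\delta\le0.02. \tag{4}$$

The values used in [5], $q_0=7.958$ and $\bar\omega=0.342$, satisfy Eq. (4).

*Hamiltonian dynamics* – We call the point $\varphi=2\pi n$ the $n$th *crest*. It passes the focus at $s=nT$, where $T=2\pi/\Omega$. Around it we take the strip

$$S_n:\quad |\varphi-2\pi n|\le\pi/2,$$

whose width in $u$ is at most $\ell=\pi/(K-2)$. A *locked flight* is a piece of trajectory on which $\varphi$ stays in an interval of length $2\pi$. This covers both riding a crest and oscillating in a moving well.

Locking is controlled by the function

$$\Lambda(u)=\frac{|h|+\gamma v}{fk}. \tag{5}$$

Where $\Lambda<\delta$, the fringe force can overcome both the static force and the drag. For $\gamma=0$ and $u=\tan(\chi/2)\ge0$ one has $\Lambda=\sin\chi/(K-1-\cos\chi)$. Its maximum is

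$$\delta_c=\frac1{\sqrt{K(K-2)}}. \tag{6}$$

For the beam of [5], Eq. (6) gives $0.010101$, within one per cent of the reported value $0.0102$. Appendix A shows that for this beam no locked flight passes the force barrier near $u=1$ if $\delta\le0.0098$.

The chaotic motion is built from *swings*, in which the particle rides a crest to the right, falls back through the focus, and is picked up on the left by a later crest. Precisely, a trajectory makes a swing of duration $m$ starting at $nT$ if there are times $nT<s'<s''<(n+m)T$ such that:

- it lies in $S_n$ from $nT$ to $s'$, and $u(s')\ge0.4$;
- between $s'$ and $s''$ it has $\dot u\le-0.15$ whenever $|u|<0.1$;
- it lies in $S_{n+m}$ from $s''$ to $(n+m)T$, and $u(s'')\le-0.12$.

**Theorem 1.** *Let $\kappa=0$ and $\delta>\delta_c$.*

*(a) Every two-sided sequence of integers $m_j\ge3.4q_0$ is the sequence of durations of consecutive swings of some trajectory. A periodic sequence is realized by a periodic trajectory. The topological entropy is positive.*

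*(b) Every finite sequence of such swings is performed by an open set of trajectories that afterwards go to $+\infty$. Their velocities converge, and the set can be chosen so that the limits are arbitrarily close to $v_\infty$.*

The proof is given in Appendices B and C. The theorem expresses transient chaos [15] exactly: the particle can follow an arbitrary itinerary for an arbitrary time and still be ejected. It was argued in [5] that almost all Hamiltonian flights eventually lose their lock to the fringes. By part (b), an open set of particles nevertheless never returns.

*Dissipative dynamics* – For any $\gamma\ge0$, let $L$ be the supremum of the distances $b$ such that $\Lambda<\delta$ on $[0,b]$.

**Theorem 2.** *(a) Locked flights from the focus reach every distance smaller than $L-\ell$.*

*(b) Let $\Delta>0$, let $J\subset(0,\infty)$ be an interval of length at least $2v_0\Delta+2\ell$, and put $h_J=\max_Jh$. No locked flight crosses $J$ from left to right if, throughout $J$,*

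$$fk(\Lambda-\delta)>\frac{4\ell}{\Delta^2}+\frac{2\gamma\ell}{\Delta}+\frac{h_J(\delta+2v_0^2+2\gamma v_0\ell)}{K-2}. \tag{7}$$

*(c) Consider the wide-beam limit $K\to\infty$ at fixed $K\delta$, $\bar\omega$ and $\gamma$, and put*

$$d_b=\max_{0\le u\le b}\left(2uf+\gamma v_\infty/f\right).$$

*If $K\delta>d_b$, locked flights carry to the distance $b$ a fraction of the phase-space area of a well at the focus, and this fraction is bounded below independently of $K$. If $K\delta<d_b$, then for large $K$ no locked flight leads from the focus to $b$.*

The proof is given in Appendix A. For $\gamma\le1/4$ we define the threshold as the height of the barrier,

$$\delta_c=\max_{0\le u\le2}\Lambda\simeq\frac1{K-1}+\frac{2\gamma\Omega}{(K-1)^2}. \tag{8}$$

The last expression is $\Lambda(1)$. The maximum is nondegenerate, so the relative error is of second order in $\gamma v_0+1/K$.

Since $v<0.03$, we always have $\delta_c\le(1+5\cdot0.0075)/98<0.0106$. On $2\le u\le5$ we have $k\Lambda\le0.8+26\cdot0.0075<1$ and $k>K-1$, so $\Lambda<\Lambda(1)$ there. Hence, as $\delta$ passes $\delta_c$, the range $L$ jumps from the barrier to a value above 5.

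Strong drag removes this jump. The function $2uf+\gamma v_\infty/f$ is monotonic on $u>0$ exactly when $\gamma v_\infty\ge\max_{u>0}(u^2-1)f^2/u$. This maximum is attained at $u^2=1+2/\sqrt3$ and equals $0.0790$. For wide beams the range therefore grows continuously with $\delta$ once $\kappa\bar\omega q_0$ exceeds about $0.993$.

**Theorem 3.** *Let $0<\kappa q_0\le1/4$ and $\delta>\delta_c$. Then Theorem 1(a) holds for durations $3.4q_0\le m_j\le5.8q_0$. For any $b<L-\ell$, every finite sequence of these swings is performed by an open set of trajectories that afterwards make a locked flight to $b$.*

**Theorem 4.** *For every $\kappa>0$ there is a bounded interval of the axis that all trajectories eventually enter and never leave.*

These are proved in Appendices B and C. Theorems 1 and 3 cover the escape trajectories displayed in [5], which have

$$(\delta,\kappa)=(0.011,\,0),\ (0.014,\,0),\ (0.014,\,0.0034),\ (0.014,\,0.0171),\ (0.02,\,0.0273).$$

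In each case the durations $m=28,\dots,46$ are admissible, and the entropy is at least $(\ln19)/46\approx0.064$ per period. In particular, a chaotic set exists at $(0.014,\,0.0171)$, where the simulations of [5] show only periodic motion.

*Experimental feasibility* – We take the wavelength $1.55\ \mu$m and the waist $2.467\ \mu$m proposed in [5]. The threshold then corresponds to the power ratio $B/A\simeq\delta_c^2/4\approx2.6\cdot10^{-5}$. For long flights the equation $\Lambda(L)=\delta$ gives

$$L\simeq K\sqrt{\frac{\delta}{\gamma\Omega}}-\frac1{K\delta}. \tag{9}$$

The first term is the force balance of [5], and the second is the correction due to the static trap. At $\delta=0.014$, Eq. (9) gives about $0.53$ mm for $\kappa=0.0034$ and $0.23$ mm for $\kappa=0.0171$.

Among the parameters only $\kappa$ depends on the particle radius $R$ [5], with $\gamma=\gamma_0(R_0/R)^2$ for a reference radius $R_0$. Let $K\delta>1$. By Theorem 2(c), for wide beams a collector at the distance $b$ separates particles at the radius

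$$R_b=R_0\sqrt{\gamma_0/\gamma_b},\qquad \gamma_b=\min_{0\le u\le b}\frac{f\,(K\delta-2uf)}{v_\infty}. \tag{10}$$

Larger particles can reach the collector in a locked flight, and smaller ones cannot. These estimates neglect the Brownian and scattering forces.

*Summary and conclusion* – We proved that the open modulated trap has a horseshoe connected to the escape flights, and determined the threshold and range of those flights. Several questions remain open. We have not proved chaos below the threshold, or found the probability of escape from a given initial ensemble. The threshold concerns locked flights, and does not exclude the loss of particles that are energetic enough to leave without locking. Finally, Theorem 4 confines damped particles to a bounded interval, but does not show that each full-length flight ends back at the focus.

## Appendix A: Locked escape flights

Equation (4) implies $k\ge98$, $v<0.03$ and $\beta\equiv2v/k<6.2\cdot10^{-4}$. We also have $|h|\le\min(f,0.65)$, $f'=-h$ and $v'=-\beta h$. In terms of the slip velocity $w=v-\dot u$, Eq. (3) reads

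$$\dot\varphi=kw,\qquad \dot w=h(1-\delta\cos\varphi)+\delta fk\sin\varphi+(\gamma-\beta h)(v-w). \tag{A1}$$

The strip $S_n$ has a rear $(+)$ and a front $(-)$ edge, $\varphi=2\pi n\pm\pi/2$. Let $E_\pm$ be the states on these edges with $\pm w\ge0$. If $w=0$ on an edge, then $\pm\dot w\ge fk(\delta-\Lambda)$.

Thus, where $\Lambda<\delta$, a solution on $E_\pm$ leaves the strip at once, and no solution touches an edge from inside and returns. The first exit time is therefore continuous in the initial data. Below, a *family* means a continuous family of solutions parametrized by a closed interval.

**Lemma 1.** *Let the members of a family lie in $S_n$ at continuously varying initial times smaller than $s_1$, with $\Lambda<\delta$ on the strip up to $s_1$. Suppose the end members leave through opposite edges no later than $s_1$. Then a subfamily stays in $S_n$ up to $s_1$, when its end members lie on $E_+$ and $E_-$.*

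*Proof.* The members that first leave through a given edge no later than $s_1$ form a closed set. The two sets are disjoint and nonempty, so their complement contains an interval with one endpoint in each. By continuity the exit time at both endpoints is $s_1$. ∎

**Lemma 2.** *Let $u_c(s)$ be a curve of constant $\varphi$, and let $|u-u_c|\le\rho$ on a time interval of length $2\Delta$. Then at some moment of that interval $D=F-\ddot u_c-\gamma\dot u_c$ satisfies*

$$|D|\le4\rho/\Delta^2+2\gamma\rho/\Delta.$$

*Proof.* Centre the interval at $s=0$. The difference $\xi=u-u_c$ obeys $\ddot\xi+\gamma\dot\xi=D$. Integrating by parts, the mean of $D$ with the weight $(\Delta-|s|)/\Delta^2$ equals

$$\frac{\xi(\Delta)-2\xi(0)+\xi(-\Delta)}{\Delta^2}+\frac\gamma{\Delta^2}\int_0^\Delta[\xi(s)-\xi(-s)]\,ds.$$

The mean value theorem gives the claim. ∎

Note that $\dot u_c=v$ and $\ddot u_c=-\beta vh$, both evaluated at $u_c$. In particular $|\ddot u_c|<10^{-4}$.

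*Proof of Theorem 2.* For (a), apply Lemma 1 to the family with $w=0$ and $|\varphi|\le\pi/2$ at $s=0$. Any $s_1$ before the front edge reaches $L$ is allowed.

For (b), suppose a locked flight crosses $J$. Choose $u_c$ in the middle of its phase interval, so that $|u-u_c|\le\ell$. While $u_c$ is at least $\ell$ away from both ends of $J$, the particle is in $J$, and this lasts at least $2\Delta$. During this time

$$F\le-h+\delta\sqrt{h^2+f^2k^2}\le-h+\delta fk+\delta h/k,$$

$$|\ddot u_c|\le\frac{2v_0^2h_J}{K-2},\qquad |v(u)-v(u_c)|\le\frac{2v_0\ell h_J}{K-2}.$$

Equation (7) then gives $D<-4\ell/\Delta^2-2\gamma\ell/\Delta$ throughout, contrary to Lemma 2.

If $K\delta<d_b$, choose a short interval $J\subset(0,b)$ on which $2uf+\gamma v_\infty/f>K\delta$, and a small fixed $\Delta$. As $K\to\infty$ the left side of Eq. (7) stays positive and the right side tends to zero. This proves the second half of (c).

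If $K\delta>d_b$, put $d=K\delta$. While $\varphi$ and $w$ are bounded, $u=v_\infty s+O(1/K)$, and Eq. (A1) gives

$$\ddot\varphi=K\,[h+\gamma v_\infty+df\sin\varphi]_{u=v_\infty s}-\gamma\dot\varphi+O(1).$$

For $v_\infty s$ between $0$ and a value slightly above $b$, the bracket has a smooth zero $\varphi_*(s)$ with $\cos\varphi_*<0$. The deviation $\xi=\varphi-\varphi_*$ obeys

$$\ddot\xi=-K\,\partial_\xi W(\xi,s)-\gamma\dot\xi+O(1).$$

Here $W$ is independent of $K$. It satisfies $W\ge c\xi^2$ and $|\partial_sW|\le C\xi^2$ for $|\xi|\le\xi_0$, with positive constants $c$, $C$, $\xi_0$.

The energy $H=\dot\xi^2/2K+W$ therefore satisfies $\dot H\le C'(H+1/K)$. By Gronwall's inequality there is an $\epsilon_0>0$, independent of large $K$, such that $H(0)\le\epsilon_0$ keeps $|\xi|<\xi_0$ and $w=O(K^{-1/2})$ over the whole flight. In the plane $(\varphi,\dot\varphi/\sqrt K)$ these initial conditions fill a fixed fraction of the well. ∎

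For the beam of [5] with $\gamma=0$, take $\Delta=5$ and $J=[0.84,1.19]$. On $J$ we have $2uf\ge0.9849$, $k\le99.18$ and $f\ge0.413$. For $\delta\le0.0098$ the left side of Eq. (7) exceeds $0.0053$ and the right side is below $0.00521$. This is the bound quoted after Eq. (6).

## Appendix B: Chaotic swings

Let $\gamma\le1/4$, $\delta>\delta_c$ and $1.7K\le2\pi m\le2.9K$. The upper bound on $m$ is dropped if $\gamma=0$. Recall that $\Lambda<\delta$ for $|u|\le5$, and for all $u$ if $\gamma=0$.

Consider a family that lies in $S_0$ at $s=0$ and whose end members leave through opposite edges within unit time. We show that it has a subfamily of swings of duration $m$ whose end members lie on the sets $E_\pm$ of $S_m$ at time $mT$.

The main tool is the energy measured from the separatrix of the fringes,

$$G=\tfrac12w^2-\delta f(1-\cos\varphi).$$

Equation (A1) gives the exact balance

$$\dot G=h\,[(1-\delta)w+\delta v(1-\cos\varphi)]+(\gamma-\beta h)\,w\,(v-w). \tag{B1}$$

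We call a solution *running* if $G>0$ and $w>0$. It remains running until $G$ vanishes. With $dy=w\,ds$,

$$\frac{d\varphi}{dy}=k,\qquad \frac{du}{dy}=\frac vw-1,\qquad \frac{dG}{dy}=ah-\gamma(w-v), \tag{B2}$$

where $a=1-\delta+\beta(w-v)+\delta v(1-\cos\varphi)/w$.

Since $G\ge0$, the last term of $a$ is at most $v\sqrt{\delta/f}$. Hence $a\ge0.97$ always, and $a\le1.01$ if $|u|\le1$ and $w\le1$. For $r=\sqrt{2G}$ we have

$$r\le w\le\sqrt{r^2+0.08f},\qquad \dot r=\frac wr\,\frac{dG}{dy}.$$

**1. Release.** Let $s_a$ be one time unit after crest 0 passes $u=1/2$, so that $s_a>16$. Lemma 1 gives a subfamily that stays in $S_0$ up to $s_a$, with ends on $E_\pm$. Follow it from the $E_+$ end to the first member with exit time $mT$, which exists by Lemma 1. All these members leave through the rear edge. We call the two ends *early* and *late*.

No member stays in the rear half of $S_0$ during $[s_a-1,s_a]$. Otherwise $0.48\le u\le0.53$ and $D\le-0.98h+10^{-4}<-0.6$. However, Lemma 2 with $\rho=0.0081$ and $\Delta=1/2$ requires $|D|<0.14$ at some moment.

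Each member therefore has $\varphi<0$ at some time in this interval, and next reaches $\varphi=0$ at a time $s'$. There $w>0$, because $w=0$ would give $\dot w>0$ and a minimum of $\varphi$. So the solution is running at $s'$, with $u\ge1/2$. If $\gamma>0$, then also $u\le3$, since $\theta(u)\le2\pi m<\theta(3)$.

**2. Right of the focus.** On $0.1\le u\le3.2$ we have $h/\sqrt f\ge0.169$ and $\sqrt f\ge0.298$. For $r\le0.03$ this gives

$$dG/dy\ge0.97h-0.071\sqrt f-0.0075\ge0.02.$$

So $r$ exceeds $0.03$ within a time $1.5$, during which the particle advances by at most $0.045$. After that $\dot u<0$. If $\gamma=0$, then $G$ grows for all $u>0$. Thus no run ends at $u\ge0.1$.

If $G\le0.1$, then $\gamma w\le0.133$, and on $0.1\le u\le0.6$

$$dG/dy\ge0.97h-0.133>0. \tag{B3}$$

Since $dy\ge-du$, a passage from $u=0.5$ to $u=0.1$ with $G\le0.1$ would gain at least

$$0.97\,[f(0.1)-f(0.5)]-0.4\cdot0.133>0.13.$$

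Hence $G\ge0.1$ on arrival at $u=0.1$.

**3. Through the focus.** While $G\ge0.02$ we have $w\ge0.2$, $\dot u\le-0.17$ and $-1\le du/dy\le-0.85$. Between $u=0.1$ and $u=-0.15$, the energy $G$ can fall below $0.1$ by at most

$$\frac{0.25\cdot0.133+1.01\,[1-f(0.15)]}{0.85}<0.07.$$

So $G>0.02$ on this whole stretch.

**4. Left of the focus.** For $-3\le u\le-0.14$, and for all $u\le-0.14$ if $\gamma=0$,

$$dG/dy\le-0.97|h|+\gamma v<0. \tag{B4}$$

On $[-0.8,-0.14]$ the bound is below $-0.25$. A running solution cannot return from $u=-0.15$ to $u=-0.14$. It would start with $r\le0.03$ and need a time of at least $1/3$, during which $r$ would drop by more than $0.08$.

Let $s''$ be the first time after $s'$ at which $G=0$ or $\varphi=2\pi m+\pi/2$. Until then $\theta(u)>-2\pi m$, so $u>-3$ if $\gamma>0$. By the above, $G$ can vanish only at $u<-0.14$.

The time $s''$ is finite. Otherwise $\varphi$ would be bounded and $u\to\infty$, so the particle would never reach $u=0.1$. Step 2 would then keep $w$ away from zero, which is incompatible with bounded $\varphi$.

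The time $s''$ is also continuous along the family. Both stopping conditions are met transversally when $w>0$. If $G=w=0$, Eq. (A1) gives $\dot w<0$. Neighbouring solutions then reach $w=0$, and hence $G\le0$, at nearly the same time.

**5. The end members.** The late member exits at $mT$. After that time $u\le-0.14$ implies $\varphi>2\pi m+13$. It therefore stops at $\varphi=2\pi m+\pi/2$.

The early member spends a time $s_a>16$ in $S_0$, so at some moment $|w|<0.003$ and $G<0.001$. From the last moment with $G\le0.001$ until its exit it is running, with $\Delta y\le\pi/98$ and $dG/dy<0.67$. Thus it exits with $G<0.03$, at $u\ge0.48$. By step 2 it never goes beyond $u=0.58$. The rest of its run has three parts.

- While $G<0.02$, Eq. (B3) gives $dG/dy\ge0.44$ on $[0.4,0.58]$, so $\Delta y\le0.05$.
- Next, the gain of $G$ at $u>0$ is at most $1.01[1-f(0.58)]/0.85<0.3$. Hence $G<0.33$ and $w<1$. The loss between $u=0$ and $u=-0.7$ would be at least $0.97[1-f(0.7)]>0.31$. So $G$ returns to $0.02$ at $u\ge-0.7$, after $\Delta y\le1.28/0.85<1.51$.
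- By Eq. (B4), the remaining part has $\Delta y\le0.02/0.25=0.08$.

The early member therefore stops with $\varphi\le\pi/2+1.64K<2\pi m$.

**6. Recapture.** By continuity there is a subfamily on which $\varphi(s'')$ goes from $2\pi m$ to $2\pi m+\pi/2$, and lies strictly between these values for inner members. All its members stop in $S_m$ with $G=0$ and $u\le-0.14$. In particular $s''<mT-4$. One end lies on $E_+$. The other has $\varphi=2\pi m$ and $w=0$.

In the front half of $S_m$, at $u\le-0.06$, the condition $w=0$ implies $\dot w\le-0.97|h|+\gamma v<0$. So $\varphi$ keeps decreasing for this second end member.

It cannot remain in the front half during the two time units after crest $m$ passes $u=-0.14$. Otherwise $-0.14\le u\le-0.06$ and

$$D\ge0.98|h|-\gamma v_0-10^{-4}>0.1.$$

However, Lemma 2 with $\rho=0.0081$ and $\Delta=1$ requires $|D|<0.04$ at some moment. So this member leaves through the front edge before $mT$. Lemma 1, with initial times $s''$ and $s_1=mT$, now gives the required subfamily.

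**7. Itineraries.** The force is bounded. Hence a solution that stays in a strip for unit time has $|w|$ bounded by a constant. Choose $w_*$ above this constant, and so large that solutions with $w=\pm w_*$ leave through the corresponding edge within unit time.

At $s=0$, take the rectangle $\mathcal R=\{|\varphi|\le\pi/2,\ |w|\le w_*\}$. Mark the two disjoint boundary arcs formed by $E_\pm$ together with $w=\pm w_*$. Let $X_m\subset\mathcal R$ be the compact set of initial points of swings of duration $m$ that end in $\mathcal R$.

We have shown that every path in $\mathcal R$ joining the marked arcs has a subpath in $X_m$ whose image after $m$ periods lies in $\mathcal R$ and again joins them. Iteration realizes every finite sequence of durations. Compactness then realizes every two-sided sequence.

For periodic sequences we use the following theorem [14]. Let $\Phi$ be continuous, and let $X$ be a compact subset of a topological rectangle with two opposite sides marked. Suppose every path in the rectangle joining these sides has a subpath in $X$ whose image lies in the rectangle and joins them. Then $\Phi$ has a fixed point in $X$. We apply this to the map over one period of the sequence.

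To bound the entropy, take $N$ admissible durations not exceeding $M$. The corresponding trajectories form a compact invariant set. Suppose one of them starts a swing at $nT$ and another does not. At some moment of $[nT,nT+1]$ the first lies in $S_n$, with $|u|<0.05$ and $\dot u>-0.04$. The second lies in another strip, or has $|u|\ge0.1$, or has $\dot u\le-0.15$. Their states thus differ by at least $\pi/K$.

So there are $N^j$ separated trajectories over a time $jMT+1$. The entropy is at least $(\ln N)/M$ per period.

**8. Escape.** Start from the family with $w=0$ at $s=0$ and perform any finite sequence of swings. Lemma 1 then gives a member that stays in the last strip beyond any prescribed distance $b<L-\ell$. This member touches no edge while riding a crest, and it satisfies the inequalities defining its swings strictly. Hence all nearby solutions make the same swings and the same flight. This proves Theorem 1(a) and Theorem 3. ∎

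## Appendix C: Motion far from the trap

*Proof of Theorem 1(b).* Here $L=\infty$. The nested subfamilies in step 8 have a common member, which stays in the last strip forever. For this solution $u\to\infty$ and $\dot w\to0$. Since $\varphi$ is bounded, $w\to0$.

Fix $0<\epsilon\le v_\infty/2$. Choose a late time at which $|w|<\epsilon/2$ and $f<\epsilon^2/4$. These inequalities also hold for nearby solutions.

While $|w|\le\epsilon$ we have $\dot u\ge v/2$. Equation (B1), which is valid for either sign of $w$, then gives $dG/du\le1.1h$. Integrating with $h=-f'$,

$$\frac{w^2}2\le G+2\delta f\le\frac{\epsilon^2}8+1.14\,\frac{\epsilon^2}4<\frac{\epsilon^2}2.$$

So $|w|<\epsilon$ forever, and $u$ grows linearly. The force is then $O(s^{-2})$, and $\dot u$ converges to a limit within $\epsilon$ of $v_\infty$. ∎

*Proof of Theorem 4.* Below, $C$ denotes constants that do not depend on the solution. Since $|F|\le Cf$, after a shift of the time origin we have $|\dot u|\le C$. It follows that for $0\le\sigma\le s$

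$$f(u(\sigma))\le2\,[1+C^2(s-\sigma)^2]\,f(u(s)).$$

We insert this into

$$\dot u(s)=e^{-\gamma s}\dot u(0)+\int_0^se^{-\gamma(s-\sigma)}F\,d\sigma.$$

The first term decays faster than $f(u(s))$, because $u$ grows at most linearly. Hence $|\dot u|\le Cf(u)$ for all large $s$.

Now put $Z=\gamma u+\dot u-(\delta fk/\Omega)\cos\varphi$. Equation (3) gives

$$\dot Z=-h(1-\delta\cos\varphi)+O(f|\dot u|)=-h(1-\delta\cos\varphi)+O(f^2).$$

At large $|u|$ we have $|h|\sim2|u|^{-3}\gg f^2$. Outside a fixed interval, $\dot Z$ therefore has the sign opposite to $u$ and modulus at least $|h|/2$. Since $Z-\gamma u$ is bounded by a constant, $|Z|$ decreases until it is below a fixed bound and stays there. Hence $|u|$ also stays below a fixed bound. ∎
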